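# Exact low-temperature self-trapping of an excess electron in a hard-sphere fluid in one, two and three dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

An electron coupled to a hard-sphere fluid by a hard core and a Yukawa attraction is treated without any closure approximation, in the limit of long thermal wavelength $\lambda_e$. For a fixed interaction there is a sharp critical attraction, independent of the solvent density. Below it, the excess chemical potential and the size of the electron obey explicit laws that involve only the solvent pressure. Above it, the electron is bound at negative energy. When core and attraction are both weak, a local density functional built from the true equation of state becomes exact. In dimensions $D=2,3$ it gives a bubble phase and a cluster phase, separated by a delocalized window in which the two interactions compensate. Both transitions are of first order for $D=3$. For $D=2$ the order depends on the equation of state, and at low density the bubble forms continuously while the cluster forms discontinuously.

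## I. Introduction

A light particle in a fluid can lower its energy by rearranging the atoms around it. Repulsion favors a bubble and attraction favors a dense cluster. Both cost solvent free energy, so the particle may also remain extended. This competition governs the mobility of electrons and the lifetime of positrons in dense gases [1].

Two kinds of approximate theory are in use. Bubble models and density functionals replace the solvent by a continuum and keep a single electronic state [1,2]. The theory of Chandler, Singh and Richardson (CSR) keeps the path integral, but uses an integral-equation closure and a Gaussian trial action [3]. Sethia, Bittner and Hirata [4] solved the CSR equations numerically for hard spheres in $D=1,2,3$. They found trapping by repulsion, trapping by attraction, delocalization in between, and an abrupt change with temperature in $D=3$. Path-integral simulations avoid these approximations but are limited to particular state points [5].

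Rigorous results concern simpler models. Donsker and Varadhan found the low-temperature free energy for repulsive Poisson scatterers [6]. Sznitman extended it to Gibbsian scatterers with a nonnegative potential of finite range [7]. Confinement of the path in a ball is known for Poisson scatterers [8]. For repulsive Poisson scatterers at a critical scaling, Merkl and Wüthrich [9] and van den Berg, Bolthausen and den Hollander [10] derived a variational formula with a dimension-dependent transition. Erhard and Poisat identified the shape of the path in a related lattice problem [11]. For purely attractive potentials on Gibbs processes, Nakagawa determined the deep tail of the density of states [12]. None of these results covers a hard core together with an attractive tail, and the results on path shape do not cover an interacting solvent.

This paper treats the model of Ref. 4 itself. The behavior is organized by a length $L\propto\lambda_e^{2/(D+2)}$, intermediate between the atomic diameter and $\lambda_e$. We obtain three results:

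- the exact asymptotic free energy and electron size for every attraction below a sharp threshold, at every solvent activity (Theorem 1);
- an exact density functional, with its two self-trapping thresholds, in the regime where repulsion and attraction compete (Theorem 2);
- the order of the resulting transitions (Theorem 3).

The free energy in Theorem 1 at zero attraction is Sznitman's [7]. The form of the functional is familiar from Refs. 1 and 2, and for an ideal gas it reduces to that of Refs. 9 and 10. Its derivation for a dense solvent with competing forces, and the statements on size, are to our knowledge new.

Section II defines the model and establishes the main estimate. Section III states, proves and discusses the results. Section IV gives the conclusions, and Appendix A contains two technical proofs.

## II. Theory

### A. The model

Lengths are measured in units of the sphere diameter $\sigma$. A configuration $X=\{X_i\}\subset\mathbb R^D$ is *admissible* if $|X_i-X_j|\ge1$ for $i\ne j$. The solvent is any translation-invariant Gibbs state of hard spheres at activity $e^\nu$, and $\mathbb E$ denotes its average. The reduced pressure $p(\nu)=\beta P\sigma^D$ is positive, increasing, convex and Lipschitz, with $p(-\infty)=0$.

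Let $Q$ be a cube or ball containing $N_Q$ atoms. For any exterior configuration, the partition function of $Q$ lies between the free partition functions of $Q$ and of $Q$ with a unit boundary layer removed. The existence of the pressure [13] therefore gives

$$\mathbb E\left[e^{-hN_Q}\mid X\text{ outside }Q\right]=\exp\left\{|Q|\,[p(\nu-h)-p(\nu)]+o(|Q|)\right\}\tag{1}$$

for each fixed $h\in(-\infty,+\infty]$, uniformly in the exterior configuration. We do not assume that the Gibbs state is unique or that its correlations decay.

The electron–atom potential is infinite for $r\le d$ and equals $-\epsilon w$ for $r>d$, where $w=e^{-\alpha r}/(\alpha r)$ and $\epsilon\ge0$. We set $w=0$ for $r\le d$ and keep $\alpha>0$ fixed. Put

$$t=\lambda_e^2=\beta\hbar^2/m,\qquad g=\beta\epsilon/t,\qquad W_X(x)=\sum_iw(x-X_i).$$

Then $\beta$ times the electronic Hamiltonian is $tH_X$, where $H_X$ has the quadratic form

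$$q_X[\psi]=T(\psi)-g\int W_X\psi^2,\qquad T(\psi)=\tfrac12\|\nabla\psi\|^2 .\tag{2}$$

Here $\|\cdot\|$ is the $L^2$ norm, and $\psi$ ranges over real $H^1$ functions vanishing on the cores $|x-X_i|\le d$.

Let $b$ be a Brownian bridge of duration $t$ from the origin to itself. Its weight is $F=\exp[g\int_0^tW_X(b(s))\,ds]$ if it avoids all cores, and $F=0$ otherwise. The excess chemical potential, the size $R=R(\beta\hbar/2)$ and the reduced correlation length are

$$e^{-\beta\Delta\mu}=Z=\mathbb E\,\mathbb E_bF,\qquad R^2=\langle|b(t/2)|^2\rangle,\qquad S^2=\frac{4R^2}{Dt},\tag{3}$$

where $\langle\cdot\rangle=Z^{-1}\mathbb E\,\mathbb E_b[F\,\cdot\,]$. A free electron has $S=1$.

### B. Two low-temperature regimes

We let $t\to\infty$ at fixed $\nu$, and put $L=t^{1/(D+2)}$ and $V=L^D=t/L^2$. The critical attraction is

$$g_c=\sup\{g:\ q_X\ge0\text{ for every admissible }X\}.\tag{4}$$

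It depends only on $D$, $d$ and $\alpha$.

**Regime I.** Here $D=1,2,3$, the radius $d>0$ is fixed, and $g\le g_1$ for some fixed $g_1<g_c$. This includes $\lambda_e\to\infty$ at any fixed $\beta\epsilon$, and cooling at any fixed subcritical $\epsilon$. We set $\kappa=\infty$.

**Regime II.** Here $D=2,3$ and $d<1/2$. The strength of the core is measured by

$$\gamma=\frac{\pi}{\ln(1/2d)}\quad(D=2),\qquad \gamma=\frac{2\pi d}{1-2d}\quad(D=3).\tag{5}$$

Both $\gamma$ and $g$ are $O(L^{-2})$, and $L^2(\gamma-g\int w)\to\kappa\in\mathbb R$.

In both regimes the relevant functional is

$$\mathcal E_\kappa(\varphi)=T(\varphi)+\int G_\kappa(\varphi^2),\qquad G_\kappa(s)=p(\nu)-p(\nu-\kappa s),\tag{6}$$

with $G_\infty(s)=p(\nu)\mathbf 1_{s>0}$. Let $e_\kappa(m)$ be its infimum over $\|\varphi\|^2=m$, and write $e_\kappa=e_\kappa(1)$. The function $G_\kappa$ is concave, and it is Lipschitz for finite $\kappa$. Writing $\varphi=\sqrt m\,u$ with $\|u\|=1$ shows that $e_\kappa(m)$ is concave, and hence continuous for $m>0$.

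Below, $C$ and $c$ are positive constants independent of $t$ and $X$, and error terms are uniform in $X$. A *state* is a normalized function in the form domain. Its rescaled version is $\tilde\psi(y)=L^{D/2}\psi(Ly)$.

### C. Reduction to a box and averaging over the solvent

Let $\Lambda$ be the centered cube of side $t^3$, and let $H_\Lambda$ be $H_X$ with Dirichlet conditions on $\partial\Lambda$. Its eigenvalues are $E_0\le E_1\le\cdots$. Put $K=e^{-tH_\Lambda/2}$.

**Lemma 1.** *In either regime, and also for any fixed $d$ and $g$, one has $\operatorname{Tr}e^{-H_\Lambda}\le C|\Lambda|$. For $0\le h(x)\le1+|x|^2$,*

$$\frac{(2\pi t)^{D/2}}{|\Lambda|}\,\mathbb E\iint K(x,y)^2h(y-x)\,dx\,dy=[1+O(1/t)]\,Z\langle h(b(t/2))\rangle+O(e^{-t^2}).\tag{7}$$

The first statement implies that eigenvalues $\ge E$ contribute at most

$$C|\Lambda|e^{-(t-1)E}\tag{8}$$

to $\operatorname{Tr}K^2$.

Next divide space into cubic cells $Q$ of side $\ell\ge1$. Put $n_Q=N_Q/|Q|$, which is bounded, and define the electron–solvent overlap

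$$\Omega(\psi)=\sum_Qn_Q\int_Q\psi^2 .$$

**Lemma 2.** *Let $v$ be the uniform probability measure on the sphere or on the ball of radius $1/2$, or, for $D=2,3$, the measure $w\,dx$. Let $\hat v$ be its mass. For $\|\psi\|\le1$, uniformly in $d$ and $\ell$,*

$$\Big|\sum_i\int\psi(X_i+x)^2\,v(dx)-\hat v\,\Omega(\psi)\Big|\le C\ell\,\|\nabla\psi\|.\tag{9}$$

Lemmas 1 and 2 are proved in Appendix A. Unless stated otherwise, we now take $\ell=\theta L$ with $\theta>0$ fixed.

**Lemma 3.** *Fix $k\in\mathbb R$ and $\theta,\delta'>0$. For large $t$ there is a function $I(X)\ge0$, with $\mathbb E\,e^{VI}\le2$, such that every state in $\Lambda$ satisfies*

$$k\,\Omega(\psi)\ge\int G_k(\tilde\psi^2)-2\delta'-I.\tag{10}$$

*Proof.* The function $G_k(s)/s$ extends continuously to $[0,\theta^{-D}]$. Choose points $0=s_0<s_1<\dots<s_J=\theta^{-D}$ so that it varies by at most $\delta'$ on each subinterval. Define

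$$\Phi(n)=\max_{1\le i\le J}\,[G_k(s_i)-kns_i-\delta's_i]_+,\qquad I=\theta^D\sum_{Q\cap\Lambda\ne\emptyset}\Phi(n_Q).$$

For $s_{i-1}<s\le s_i$,

$$G_k(s)-kns-2\delta's\le s\,[G_k(s_i)/s_i-kn-\delta']\le\Phi(n).$$

Apply this with $n=n_Q$ and $s=\theta^{-D}\int_Q\psi^2$, which is the mean of $\tilde\psi^2$ on the rescaled cell. Multiplying by $\theta^D$, summing, and using Jensen's inequality gives (10).

By (1), for large $t$,

$$\mathbb E\left[e^{|Q|\Phi(n_Q)}\mid X\text{ outside }Q\right]\le1+Je^{-\delta's_1|Q|/2}.$$

Now $VI=\sum_Q|Q|\Phi(n_Q)$, and each term depends on one cell only. We may thus apply the bound to the cells one after another. Their number is polynomial in $t$, while $|Q|=\theta^Dt^{D/(D+2)}$. The product of the bounds therefore tends to 1. ∎

### D. From the Hamiltonian to the functional

The next estimate holds simultaneously for all configurations and all low-lying states. For this reason it controls the size of the electron as well as its free energy.

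**Proposition.** *In either regime, fix $\Gamma,\delta>0$. For large $t$ there is $I(X)\ge0$, with $\mathbb E\,e^{VI}\le2$, having the following property. If a state $\psi$ in $\Lambda$ satisfies $L^2q_X[\psi]+I\le\Gamma$, then $\|\nabla\tilde\psi\|\le C(\Gamma)$, and some $\varphi\in H^1(\mathbb R^D)$ satisfies*

$$\|\varphi-\tilde\psi\|\le\delta,\qquad\mathcal E_\kappa(\varphi)\le L^2q_X[\psi]+I+\delta.\tag{11}$$

*Proof in Regime II.* Lemma 2 with unit cells gives $\int W_X\psi^2\le C(1+\|\nabla\psi\|)$. Since $g=O(L^{-2})$ and $q_X[\psi]\le\Gamma L^{-2}$, it follows that $\|\nabla\psi\|\le C/L$.

We replace each core by a soft shell, following Dyson [14]. Let $f_0(r)$ vanish for $r\le d$, equal 1 for $r\ge1/2$, and be harmonic in between. The flux of $\frac12\nabla f_0$ through any intermediate sphere is $\gamma$. Put $f=\prod_if_0(|x-X_i|)$. The balls of radius $1/2$ around the atoms do not overlap, so integration by parts gives

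$$T(\psi)=\tfrac12\int f^2|\nabla(\psi/f)|^2+\gamma\sum_i\overline{\psi^2}_i .\tag{12}$$

Here $\overline{\psi^2}_i$ is the mean of $\psi^2$ on the sphere $|x-X_i|=1/2$. The identity holds whenever $\psi/f$ is smooth, and such functions are dense in the form domain.

Fix a small $r_0$, and let $Y$ be the set of points farther than $r_0$ from every atom. On $Y$ we have $f\nabla(\psi/f)=\nabla\psi-\psi\nabla\ln f$, with $|\nabla\ln f|\le C(r_0)\gamma$. Restrict the integral in (12) to $Y$. Then Lemmas 2 and 3, with $k=\kappa$, give

$$L^2q_X[\psi]\ge\tfrac12L^2\|\mathbf 1_Y\nabla\psi\|^2+\int G_\kappa(\tilde\psi^2)-I-2\delta'-C\theta-o(1).$$

Let $\eta$ be the normalized indicator of the unit ball, and let $\varphi$ be the rescaled version of $\eta*\psi$. The complement of $Y$ fills a fraction at most $Cr_0^D$ of any unit ball. By the Cauchy–Schwarz inequality,

$$\|\eta*\nabla\psi\|\le\|\mathbf 1_Y\nabla\psi\|+Cr_0^{D/2}\|\nabla\psi\|.$$

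Also $\|\varphi-\tilde\psi\|\le\|\nabla\psi\|=O(1/L)$. Since $G_\kappa$ is Lipschitz, (11) follows when $r_0$, $\theta$ and $\delta'$ are small.

*Proof in Regime I.* There are three steps.

*(i) Coercivity.* Integrating along rays from the surface of a core gives

$$\int_{|x-X_i|<r}\psi^2\le Cr^{D+1}\int_{|x-X_i|<r}|\nabla\psi|^2 .$$

Each point lies within distance $r$ of at most $C(1+r)^D$ atoms. Hence

$$\sum_i\int_{|x-X_i|<r}\psi^2\le C(1+r)^{2D+1}\|\nabla\psi\|^2,\qquad\sum_i\int(1+|x-X_i|)\,w(x-X_i)\,\psi^2\le C\|\nabla\psi\|^2,\tag{13}$$

where the second bound follows from the first by summing over shells. In particular $g_c>0$. A single atom binds for large $g$, so $g_c<\infty$. By linearity in $g$ we have $q_X\ge(1-g_1/g_c)T$, and so $\|\nabla\psi\|\le C/L$.

*(ii) The attraction cannot use up kinetic energy far from the atoms.* We use reflection, as is done for sign-indefinite alloy models [15]. Take a grid of cubes of a fixed large side $\ell_0$. For one cube $Q'$, let $X'$ consist of its atoms at distance at least $d+1$ from $\partial Q'$. Reflect $X'$ and $\psi|_{Q'}$ repeatedly in the faces. The resulting periodic configuration is admissible, so its form is nonnegative.

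Cut off the periodic function outside a large cube, divide by the volume, and let the volume diverge. Dropping the attraction of the image atoms, we obtain

$$\tfrac12\int_{Q'}|\nabla\psi|^2\ge g\int_{Q'}W_{X'}\psi^2 .$$

Use this for the cubes that contain atoms. The other cubes cover the set $Y$ of points farther than $\ell_0\sqrt D$ from every atom.

Now average over translations of the grid. The term $w(x-X_i)$ is lost only if a grid plane passes within $|x-X_i|+d+1$ of $X_i$. This has probability at most $C(1+|x-X_i|)/\ell_0$. Hence, by (13),

$$q_X[\psi]\ge\tfrac12\|\mathbf 1_Y\nabla\psi\|^2-C\ell_0^{-1}\|\nabla\psi\|^2 .\tag{14}$$

*(iii) Construction of $\varphi$.* Fix small $\tau$ and $\delta'$, and choose $k$ so large that $G_k(\tau^2)\ge(1-\delta')p(\nu)$. Equations (9) and (13) give $\Omega(\psi)\le C\theta+CL^{-2}$. For small $\theta$ and large $t$, Lemma 3 then gives $\int G_k(\tilde\psi^2)\le I+4\delta'$. By concavity and monotonicity of $G_k$,

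$$\int\min(\tilde\psi^2/\tau^2,1)\le v_*:=\frac{I+4\delta'}{(1-\delta')p(\nu)}\le C .$$

Let $\Theta(z)=\operatorname{sgn}(z)(|z|-\tau)_+$, and let $\eta_s$ be the normalized indicator of a ball of radius $s$. Put

$$u_1=\Theta(\tilde\psi),\qquad u_2=\eta_s*u_1,\qquad\varphi=\Theta(u_2).$$

Then $|\{u_1\ne0\}|\le v_*$, $\|u_1-\tilde\psi\|\le\tau\sqrt{v_*}$ and $\|u_2-u_1\|\le Cs$. Where $\varphi\ne0$, either $u_1\neq0$ or $|u_2-u_1|>\tau$. Also $|\varphi-u_2|\le\min(|u_1|,\tau)+|u_2-u_1|$. Consequently

$$\|\varphi-\tilde\psi\|\le C(\tau+s),\qquad p(\nu)\,|\{\varphi\ne0\}|\le I+C\delta'+Cs^2/\tau^2 .$$

Let $N$ be the set of $y$ with $Ly\notin Y$ and $|\tilde\psi(y)|>\tau$. By (13), $|N|\le C(\ell_0)\tau^{-2}L^{-2}\to0$. Since $\nabla u_1$ vanishes where $|\tilde\psi|\le\tau$, Young's inequality gives

$$\|\nabla\varphi\|\le\|\nabla u_2\|\le L\|\mathbf 1_Y\nabla\psi\|+\|\eta_s\|\,|N|^{1/2}\|\nabla\tilde\psi\|=L\|\mathbf 1_Y\nabla\psi\|+o(1).$$

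Together with (14) this proves (11), provided $1/\ell_0$, $\delta'$, $\tau$ and $s/\tau$ are small. ∎

## III. Results and Discussions

### A. Free energy and size

Let $j$ be the first positive zero of the Bessel function $J_{D/2-1}$, and let $\omega_D$ be the volume of the unit ball. Put

$$a=\left(\frac{j^2}{D\,\omega_D\,p(\nu)}\right)^{1/(D+2)},\qquad M_D=\frac13\left[1+\frac{D(D-4)}{2j^2}\right].$$

The number $M_D$ is the mean square radius of the Dirichlet ground state of the unit ball.

**Theorem 1 (fixed interaction).** *For $D=1,2,3$ and any $\nu$, $d$, $\alpha$, one has $0<g_c<\infty$.*

*(a) Throughout Regime I,*

$$\frac{\beta\Delta\mu}{L^D}\to\frac{(D+2)j^2}{2Da^2},\qquad\frac{R^2}{L^2}\to2M_Da^2 .\tag{15}$$

*(b) For fixed $g>g_c$, one has $\beta\Delta\mu/t\to E_*<0$, where $E_*=\inf_X\inf\operatorname{spec}H_X$ and $X$ runs over admissible configurations.*

In terms of the quantity plotted in Ref. 4, part (a) reads

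$$S\sim s_D\,(\beta P\sigma^D)^{-1/(D+2)}\,(\lambda_e/\sigma)^{-D/(D+2)},\qquad s_1\approx1.10,\quad s_2\approx0.915,\quad s_3\approx0.827 .\tag{16}$$

For the phase diagram of Regime II we assume that the compressibility is finite and nonzero. That is, with $\rho=p'(\nu)$ the solvent density,

$$A(s):=p(\nu-s)-p(\nu)+\rho s=\tfrac12\chi s^2+o(s^2),\qquad0<\chi<\infty .\tag{17}$$

This holds at low density, where the Mayer series converges [13]. It also holds for almost every $\nu$, by convexity and Ginibre's positive lower bound on the compressibility [16]. Define $\kappa_-<0<\kappa_+$ by

$$|\kappa_\pm|^{1+2/D}=\inf_{\|u\|=1}\frac{T(u)}{\int A(\pm u^2)} .\tag{18}$$

**Theorem 2 (competing interactions).** *In Regime II, $\beta\Delta\mu/L^D\to e_\kappa$ for every $\nu$. Under (17), the thresholds $\kappa_\pm$ are finite and nonzero, and the following statements hold.*

*(a) If $\kappa_-<\kappa<\kappa_+$, then $e_\kappa=\kappa\rho$. Moreover $|b(t/2)|/L\to\infty$ in probability under $\langle\cdot\rangle$, so $R/L\to\infty$.*

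*(b) If $\kappa>\kappa_+$ (bubble) or $\kappa<\kappa_-$ (cluster), then $e_\kappa<\kappa\rho$ and $\mathcal E_\kappa$ has normalized minimizers. The ratio $R/L$ stays bounded away from $0$ and $\infty$. Every limit point of $R^2/L^2$ lies between the infimum and the supremum of $2\operatorname{Var}(\varphi^2)$ over the minimizers.*

Here $\operatorname{Var}(\varphi^2)$ is the mean square distance from the center of mass for the density $\varphi^2$.

### B. Proof of Theorems 1 and 2

We write $e=e_\kappa$ and $\Delta_*=2e_\kappa(1/2)-e_\kappa(1)\ge0$. Positivity of $\Delta_*$ is a strict binding inequality of the kind introduced by Lions [17].

**Step 1. The functional.** First let $\kappa=\infty$. The Faber–Krahn inequality states that, for given $\|\varphi\|$ and $|\{\varphi\ne0\}|$, the kinetic energy is least for the Dirichlet ground state of a ball. Up to sign, this is the only case of equality [18]. Minimizing $mj^2/(2r^2)+p(\nu)\omega_Dr^D$ over $r$ gives

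$$e_\infty(m)=m^{D/(D+2)}\,\frac{(D+2)j^2}{2Da^2}.$$

Thus $\Delta_*>0$, and every normalized minimizer has variance $M_Da^2$.

Now let $\kappa$ be finite and assume (17). Then $G_\kappa(s)=\kappa\rho s-A(\kappa s)$, and $0\le A(s)\le C\min(s^2,|s|)\le C|s|^{1+2/D}$. The Gagliardo–Nirenberg inequality

$$\int|u|^{2+4/D}\le C\,T(u)\,\|u\|^{4/D}$$

shows that $\kappa_\pm\ne0$. The thresholds are finite because $\chi>0$.

For $\kappa\ne0$ substitute $\varphi(y)=|\kappa|^{-1/2}u(|\kappa|^{-1/D}y)$ with $\|u\|=1$. With $\pm$ the sign of $\kappa$,

$$\mathcal E_\kappa(\varphi)-\kappa\rho=|\kappa|^{-2/D}\Big[T(u)-|\kappa|^{1+2/D}\int A(\pm u^2)\Big].\tag{19}$$

Spreading out a trial function shows that $e_\kappa(m)\le\kappa\rho m$. Hence $e=\kappa\rho$ on $[\kappa_-,\kappa_+]$, and $e<\kappa\rho$ outside this interval. In its interior,

$$\mathcal E_\kappa(\varphi)\ge\kappa\rho+c\,T(\varphi)\qquad(\|\varphi\|=1).\tag{20}$$

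The Gagliardo–Nirenberg inequality also gives $e_\kappa(m)=\kappa\rho m$ for small $m$. Outside the interval, the concave function $e_\kappa(m)$ is therefore not linear on $[0,1]$. This implies $\Delta_*>0$.

**Step 2. Lower bound on $Z$.** We show that

$$\mathbb E\operatorname{Tr}K^2\ge\mathbb E\,e^{-tE_0}\ge e^{-V[e+o(1)]}.\tag{21}$$

In Regime I, require the ball of radius $aL+d$ to be empty. By (1), this has probability $\exp\{-V[p(\nu)\omega_Da^D+o(1)]\}$. The attraction only lowers the energy, so $E_0\le j^2/(2a^2L^2)$ on this event. This gives (21).

In Regime II, take a normalized $\varphi\in C_c^\infty$ and the trial function $\psi=f(x)L^{-D/2}\varphi(x/L)$. By (12), $\|\nabla\psi\|\le C/L$. Since $f_0\to1$ away from the origin, $\tilde\psi^2\to\varphi^2$ in $L^1$. Equations (12) and (9) then give

$$tE_0\le V[T(\varphi)+C\theta+o(1)]+\kappa\sum_QN_Qs_Q,$$

where $s_Q$ is the mean of $\varphi^2$ on the rescaled cell. Applying (1) to the finitely many cells in turn gives

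$$\liminf V^{-1}\ln\mathbb E\,e^{-tE_0}\ge-T(\varphi)-\theta^D\sum_QG_\kappa(s_Q)-C\theta .$$

Let $\theta\to0$ and optimize over $\varphi$ to obtain (21).

**Step 3. Upper bound on $Z$ and typical configurations.** Apply the Proposition with $\Gamma=|e|+\Delta_*+1$ and small $\delta$. By continuity of $e_\kappa(m)$, every admissible $X$ satisfies $L^2E_0+I\ge e-o_\delta(1)$, where $o_\delta(1)\to0$ as $\delta\to0$. By (8),

$$\mathbb E\operatorname{Tr}K^2\le C|\Lambda|\,e^{-V[e-o_\delta(1)]}\,\mathbb E\,e^{VI}.$$

With (21) and (7), this proves $\beta\Delta\mu/V\to e$ in both regimes. Assumption (17) was not needed for this conclusion.

Let $\hat{\mathbb P}$ be the solvent measure reweighted by $\operatorname{Tr}K^2$. By (7), $\langle h(b(t/2))\rangle$ equals the $\hat{\mathbb P}$-average of

$$h_X=(\operatorname{Tr}K^2)^{-1}\iint K(x,y)^2h(y-x)\,dx\,dy,$$

up to a factor $1+o(1)$ and an additive $o(1)$.

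Define the event $\mathcal G=\{L^2E_0+I\le e+\delta\}$. By (8), its complement contributes at most $C|\Lambda|e^{-V(e+\delta)}$ to $\mathbb E\operatorname{Tr}K^2$. Let $\Pi$ be the spectral projection of $H_\Lambda$ onto $[E_0,E_0+\delta L^{-2}]$. Using (21), and (8) once more, we find for large $t$ that

$$\hat{\mathbb P}(\mathcal G^c)\le e^{-\delta V/2},\qquad\operatorname{Tr}K^2(1-\Pi)\le e^{-\delta V/2}\operatorname{Tr}K^2\quad\text{on }\mathcal G.\tag{22}$$

These errors decay faster than any power of $t$. On $\mathcal G$, every state in the range of $\Pi$ has an approximant (11) with $\mathcal E_\kappa(\varphi)\le e+3\delta$.

**Step 4. The size when $\Delta_*>0$.** Let $X\in\mathcal G$, and let $\psi_0,\psi_1$ be the two lowest eigenfunctions. The states $\psi_0\cos\vartheta+\psi_1\sin\vartheta$ connect $\psi_0$ to $-\psi_0$. One of them therefore has positive and negative parts of equal norm, and its energy is at most $E_1$.

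If $L^2E_1+I\le\Gamma$, the approximant of this state has $\|\varphi_\pm\|^2=\frac12+O(\delta)$. Hence

$$L^2E_1+I+\delta\ge\mathcal E_\kappa(\varphi_+)+\mathcal E_\kappa(\varphi_-)\ge e+\Delta_*-o_\delta(1).$$

If $L^2E_1+I>\Gamma$, the same lower bound holds trivially. For small $\delta$ we conclude that

$$E_1-E_0\ge\frac{\Delta_*}{2L^2}.$$

Thus $\Pi$ has rank one. Since $|x-y|^2\le Dt^6$ in $\Lambda$, Eq. (22) shows that for $h=|x|^2$,

$$h_X=2L^2\operatorname{Var}(\tilde\psi_0^2)+o(1)\quad\text{on }\mathcal G,$$

and that $\mathcal G^c$ is negligible.

The gap also controls the tails of $\psi_0$. For Lipschitz $\zeta$,

$$q_X[\zeta\psi_0]-E_0\|\zeta\psi_0\|^2=\tfrac12\int|\nabla\zeta|^2\psi_0^2 .$$

It follows that, under the density $\tilde\psi_0^2$, the variance of any such $\zeta$ is at most $\Delta_*^{-1}\int|\nabla\zeta|^2\tilde\psi_0^2$. Translate $\tilde\psi_0^2$ so that its mean is zero. Taking $\zeta=y_i$ and then $\zeta=y_i^2$ gives

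$$\int y_i^2\tilde\psi_0^2\le\Delta_*^{-1},\qquad\int y_i^4\tilde\psi_0^2\le5\Delta_*^{-2}.$$

The bound on $\|\nabla\tilde\psi_0\|$ and the uncertainty principle keep the variance away from zero.

Take any sequences $\delta\to0$, $t\to\infty$ and $X\in\mathcal G$, with $t$ large enough for each $\delta$. The centered functions $\tilde\psi_0$ are bounded in $H^1$ and have bounded fourth moments. A subsequence therefore converges in $L^2$ to a normalized $\varphi_*$, and the variances converge as well.

The approximants have the same limit and are bounded in $H^1$. Lower semicontinuity, with Fatou's lemma when $\kappa=\infty$, gives $\mathcal E_\kappa(\varphi_*)\le e$. Thus $\varphi_*$ is a minimizer.

Consequently, for small $\delta$ and large $t$, the variance of $\tilde\psi_0^2$ is uniformly close, on $\mathcal G$, to the set of variances of minimizers. Averaging over $X$ proves Theorems 1(a) and 2(b).

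**Step 5. The delocalized window.** Let $\kappa_-<\kappa<\kappa_+$ and $X\in\mathcal G$, and let $\psi$ be a state in the range of $\Pi$. Normalizing its approximant changes $\mathcal E_\kappa$ by $O(\delta)$. Then (20) gives $T(\varphi)\le C\delta$.

Fix $M>0$. By the Hölder and Gagliardo–Nirenberg inequalities, $\psi$ has mass $o_\delta(1)$ in every cube $Q$ of side $3ML$. Equivalently, the operator $P_Q=\Pi\mathbf 1_Q\Pi$ has norm $o_\delta(1)$. The Cauchy–Schwarz inequality for traces gives

$$\iint_{Q\times Q}(K\Pi)(x,y)^2=\operatorname{Tr}(KP_QKP_Q)\le\operatorname{Tr}(K^2P_Q^2)\le o_\delta(1)\operatorname{Tr}(K^2P_Q).$$

Center such cubes on the lattice $ML\,\mathbb Z^D$. They cover space $3^D$ times, and the sets $Q\times Q$ cover $\{|x-y|\le ML\}$. Summing and using (22), we find that the probability of $|b(t/2)|\le ML$ is at most $o_\delta(1)+o(1)$. This proves Theorem 2(a).

**Step 6. Supercritical attraction.** For $g>g_c$ the number $E_*$ is negative by (4), and it is finite because $W_X$ is uniformly bounded. Equation (8) gives $\operatorname{Tr}K^2\le C|\Lambda|e^{-(t-1)E_*}$.

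Conversely, choose $X$ and a smooth state $\psi$, compactly supported away from the cores, with $q_X[\psi]<E_*+\delta$. Delete the distant atoms and dilate the remaining configuration slightly. This yields an open set of finite, strictly admissible configurations whose cores avoid the support of $\psi$, and for which $q_X[\psi]<E_*+2\delta$.

In a sufficiently large fixed cube, this set has positive Gibbs probability. Atoms outside the cube only lower $q_X[\psi]$. Hence $\mathbb E\operatorname{Tr}K^2\ge c\,e^{-t(E_*+2\delta)}$, and (7) proves Theorem 1(b). ∎

### C. Order of the transitions

We call a transition *first order* if $e_\kappa$ has a corner there, and *continuous* if $e_\kappa-\kappa\rho=o(|\kappa-\kappa_\pm|)$.

For $D=2$, let $U$ be the positive radial decaying solution of $-\nabla^2U+U=U^3$, so that $\|U\|^2\approx11.70$. Put

$$\kappa_T=\frac{\|U\|}{\sqrt{2\chi}}\approx\frac{2.42}{\sqrt\chi}.$$

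**Theorem 3.** *Assume (17).*

*(a) For $D=3$, both transitions are of first order.*

*(b) For $D=2$, one has $|\kappa_\pm|\le\kappa_T$, and the transition is of first order whenever the inequality is strict. This occurs at $\kappa_+$ if $p'''(\nu)<0$, and at $\kappa_-$ if $p'''(\nu)>0$.*

*(c) For $D=2$, if $A(\pm s)<\frac12\chi s^2$ for all $s>0$, then $|\kappa_\pm|=\kappa_T$ and the corresponding transition is continuous.*

*In particular, for hard discs at low density, the bubble appears continuously at $\kappa_T$. The cluster appears through a first-order transition with $|\kappa_-|<\kappa_T$.*

*Proof.* Suppose that a minimizing sequence in (18) has $T(u_n)\ge c>0$. Inserting it in (19) gives $e_\kappa-\kappa\rho\le-c'(|\kappa|-|\kappa_\pm|)$ just beyond the threshold. This is a corner.

For $D=3$ we have $\int A(\pm u^2)\le C\int u^4\le C\,T(u)^{3/2}$. The quotient in (18) thus diverges as $T(u)\to0$, which proves (a).

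For $D=2$, Weinstein's sharp inequality [19] states that $\int u^4\le4T(u)/\|U\|^2$ for $\|u\|=1$, with equality for normalized dilates of $U$. Equivalently,

$$\tfrac12\chi\int u^4\le T(u)/\kappa_T^2 .\tag{23}$$

Very wide dilates of $U$ have small amplitude, so (17) gives $|\kappa_\pm|\le\kappa_T$. If $p'''(\nu)$ exists, the next term in $\int A(\pm u^2)$ is $\mp\frac16p'''(\nu)\int u^6$. When this term is positive, the inequality is strict.

For any $\delta>0$ we have $A(s)\le(\frac12\chi+\delta)s^2+C_\delta|s|^3$. Also $\int u^6\le C\,T(u)^2$. Any sequence with $T(u_n)\to0$ therefore has quotient at least $\kappa_T^2-o(1)$. If $|\kappa_\pm|<\kappa_T$, such a sequence cannot be minimizing. This proves (b).

Under the hypothesis of (c), Eq. (23) gives $|\kappa_\pm|=\kappa_T$. Let $|\kappa|\downarrow\kappa_T$, and consider any $u$ for which (19) is negative. Then $T(u)$ is bounded, since $A(s)\le C|s|$. With $B(s)=\frac12\chi s^2-A(\pm s)$,

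$$\int B(u^2)\le(\kappa_T^{-2}-\kappa^{-2})\,T(u)\to0 .$$

For each $\delta>0$ we have $B(s)\ge c_\delta s^2$ on $s\ge\delta$. Hence $\int u^4\le\delta+o(1)$, and so $T(u)\le\frac12\kappa^2\chi\int u^4\to0$. By (23), the bracket in (19) is at least $-(\kappa^2/\kappa_T^2-1)T(u)$. This is $o(|\kappa|-\kappa_T)$, which proves (c).

At low density, the Mayer series gives $p'''(\nu')=e^{\nu'}+O(e^{2\nu'})>0$ for all $\nu'\le\nu$. Then (c) applies at $\kappa_+$ and (b) applies at $\kappa_-$. ∎

The scaling argument behind (18) parallels the Poisson analysis of Refs. 9 and 10. For an ideal gas, $p'''>0$ at all densities, so the two-dimensional bubble always forms continuously. For hard discs, $\chi$ cannot keep increasing, because its integral over $\nu$ is bounded by the close-packing density. Wherever $p$ is smooth and $d\chi/d\nu<0$, the bubble transition is of first order. This possibility comes from the excluded volume of the solvent.

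### D. Comparison with the CSR results

Reference 4 reports that, without attraction, $S$ hardly depends on $d$ in one dimension. Equation (16) shows that at low temperature $S$ is asymptotically independent of $d$, $\alpha$ and $\epsilon$ in all three dimensions, provided $g<g_c$. In particular, at fixed $d$, no fixed value of $\beta\epsilon$ keeps the electron delocalized as $\lambda_e\to\infty$.

The compensation between repulsion and attraction seen in Ref. 4 has an exact counterpart in Regime II. For $D=3$, put $a_s=d-2g/\alpha^3$, which is the scattering length to leading order. The delocalized window is

$$\kappa_-<2\pi a_s\,\lambda_e^{4/5}<\kappa_+ .$$

For a weak interaction, cooling therefore produces a first-order transition at $\lambda_e\sim(\kappa_\pm/2\pi a_s)^{5/4}$, the sign being that of $a_s$. For $D=2$ the window is

$$\kappa_-<\lambda_e\left(\gamma-2\pi g/\alpha^2\right)<\kappa_+ .$$

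For $D=1$, a core of any radius is impenetrable. The weak-core regime therefore does not exist in this model.

## IV. Concluding Remarks

The low-temperature behavior of the model of Ref. 4 has been determined without a closure or a trial action. The main conclusions are as follows.

1. For a fixed interaction there is a sharp, density-independent critical attraction. Below it, the free energy and size are given by (15) and (16), and depend on the solvent only through its pressure. Above it, the excess chemical potential tends to a negative constant.

2. For weak, competing interactions, the functional (6) is asymptotically exact at every activity. Core and attraction enter through the single parameter $\kappa$.

3. In two and three dimensions, a delocalized window with edges (18) separates the bubble from the cluster. Outside the window, a spectral gap makes the ground state dominate the thermal average.

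4. Both transitions are of first order in three dimensions. In two dimensions, at least one is of first order whenever $p'''(\nu)$ exists and is nonzero. At low density the bubble transition is continuous, with an explicit threshold.

The results are asymptotic and give no error bound at the value $\lambda_e=15\sigma$ used in Ref. 4. Inside the window we have proved $R\gg L$, but not $S\to1$. The size for $g\ge g_c$ and the uniqueness of minimizers at finite $\kappa$ are not determined here.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* For fixed $d$, the potential $W_X$ is uniformly bounded. In Regime II it is bounded by a constant plus terms $C/|x-X_i|$ supported in the disjoint balls of radius $1/2$. In both cases, the expected integral of $W_X$ along a Brownian path of duration $s\le1$ is at most $C\sqrt s$, uniformly in the starting point and in $X$.

This is a uniform Kato-class condition. By Khasminskii's lemma and the resulting heat-kernel estimate [20], the kernel of $\exp[s(\frac12\nabla^2+2gW_X)]$ is at most $Cs^{-D/2}e^{Cs}$. It follows that $\operatorname{Tr}e^{-H_\Lambda}\le C|\Lambda|$ and $\mathbb E_bF^2\le Ce^{Ct}$.

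By the Feynman–Kac formula and translation invariance, the left side of (7) equals

$$\mathbb E\,\mathbb E_b\Big[F\,h(b(t/2))\prod_{i=1}^D\big(1-\operatorname{span}_i(b)/t^3\big)_+\Big],$$

where $\operatorname{span}_i(b)$ is the range of the $i$th coordinate. If $\sup|b|\le t^2$, the product is $1+O(1/t)$. The opposite event has probability at most $Ce^{-ct^3}$. By the Cauchy–Schwarz inequality, it contributes $O(e^{-t^2})$ with or without the product. ∎

*Proof of Lemma 2.* Let $v_0$ be the uniform probability measure on the ball of radius $1/2$. The radial measure $v-\hat vv_0$ has zero total mass, so it is the divergence of a radial field. The magnitude of this field at radius $r$ is the enclosed mass divided by the area of the sphere.

This magnitude is at most $Ce^{-\alpha r/2}$. For $v=w\,dx$ the bound near the origin holds because the enclosed mass is $O(r^{D-1})$. By admissibility, the sum of these fields over all atoms is bounded. Integration by parts therefore replaces $v$ by $\hat vv_0$, with an error at most $C\int|\nabla\psi^2|$.

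The balls of radius $1/2$ around the atoms of a cell $Q$ are disjoint and lie in the tripled cube $3Q$. Let $\bar s$ be the mean of $\psi^2$ on $Q$. The $L^1$ Poincaré inequality gives

$$\sum_{X_i\in Q}\Big|\int\psi(X_i+x)^2v_0(dx)-\bar s\Big|\le C\int_{3Q}|\psi^2-\bar s|\le C\ell\int_{3Q}|\nabla\psi^2| .$$

Since $N_Q\bar s=n_Q\int_Q\psi^2$ and $\int|\nabla\psi^2|\le2\|\nabla\psi\|$, summing over $Q$ proves (9). ∎
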